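# A sharp existence criterion for Gibbs measures relative to Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Betz proved the existence of Gibbs measures relative to Brownian motion under a pathwise shift condition. For non-confining potentials this condition forces the pair interaction to be small. We replace it by a binding condition $E<\Sigma$ between two free energies, which gives existence and exponential localization. If the interaction energy between half-lines is finite, it also gives uniqueness among recurrent Gibbs measures. Our theorem contains Betz's existence theorem, and we show that it locates the existence threshold exactly when boundary energies are sublinear. We verify the condition at arbitrary coupling in several classes. One consists of the Coulomb potential with any translation-invariant interaction that has a finite first moment in time.

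## 1. Setting and results

### 1.1 Setting

Throughout, $V:\mathbb R^d\to\mathbb R$ and $W:\mathbb R^d\times\mathbb R^d\times[0,\infty)\to\mathbb R$ are Borel and satisfy the two basic assumptions of [1].

**(V1)** $V^-$ is in the Kato class and $V^+$ is in the local Kato class.

**(W1)** For some $A<\infty$, $\int_{\mathbb R}|W(x_0,x_t,|t|)|\,dt\le A$ for all $x\in C(\mathbb R,\mathbb R^d)$.

We take $W(y,z,t)=W(z,y,t)$, since symmetrizing changes no energy. Put $e_0=\inf\operatorname{spec}(-\frac12\Delta+V)$ and $V_\infty=\liminf_{|y|\to\infty}V(y)$. For a path $x$, let
$$\Phi(I,J)=\int_I\int_JW(x_s,x_t,|s-t|)\,dt\,ds,\qquad \Phi_I=\Phi(I,I),\qquad H_I=\int_IV(x_s)\,ds+\Phi_I .$$
Let $\mathcal W_I^{y,z}$ be the unnormalized Brownian bridge measure on $I$, and $\mathbb E_y$ the expectation for Brownian motion started at $y$. Let $B_r$ be the closed centered ball of radius $r$, and $\tau_r$ its hitting time.

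Fix nonzero finite measures $\nu_\pm$ on $\mathbb R^d$. For a compact interval $\Lambda$, define the probability measure
$$\mu_\Lambda=Z_\Lambda^{-1}\iint \nu_-(dy)\,\nu_+(dz)\,e^{-H_\Lambda}\,\mathcal W_\Lambda^{y,z},$$
with paths extended as constants outside $\Lambda$.

An *environment* $\eta$ for $I=[a,b]$ consists of an interval $\Lambda\supset I$, possibly unbounded, and a piecewise continuous path on $\Lambda\setminus I$. Using that path outside $I$, set
$$H_I^\eta=H_I+2\Phi(I,\Lambda\setminus I),\qquad G_I^\eta(y,z)=\int e^{-H_I^\eta}\,d\mathcal W_I^{y,z}.$$
Let $\gamma_I^{\eta,y,z}$ be the normalization of $e^{-H_I^\eta}\mathcal W_I^{y,z}$. A subscript $L$ means $I=[0,L]$. We omit $\eta$ when $\Lambda=I$.

A probability measure is *Gibbs in $\Lambda$* if, for every $I=[a,b]\subset\Lambda$, the law of $x|_I$ given the path outside $(a,b)$ is $\gamma_I^{\eta,x_a,x_b}$ with $\eta=(\Lambda,x)$. Thus $\mu_\Lambda$ is Gibbs in $\Lambda$. A *Gibbs measure* is one that is Gibbs in $\mathbb R$.

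A Gibbs measure is *recurrent* if almost surely $\liminf|x_t|<\infty$, both as $t\to\infty$ and as $t\to-\infty$. This holds whenever its one-time marginals form a tight family, in particular when it is stationary.

### 1.2 Previous results

Betz [1, Theorem 3.3] makes two further assumptions.

**(V2)** $e_0$ is an eigenvalue, with normalized positive eigenfunction $\psi_0\in L^1$.

**(W2)** There are $D\ge0$ and $0\le C_*<V_\infty-e_0$ such that, for all $T,\tau>0$ and all $x$,
$$\Phi_{[-T,T]}(\theta_\tau x)\le\Phi_{[-T,T]}(x)+C_*\tau+D .$$
Here $\theta_\tau$ deletes the time interval $(-\tau,\tau)$ and joins the two remaining halves at time $0$.

For $\nu_\pm=\psi_0\,dy$, he proves that the measures $\mu_{[-T,T]}$ are relatively compact as $T\to\infty$. To my knowledge this has remained the best existence theorem for general $W$ and non-confining $V$.

If $V_\infty<\infty$, then (W2) is a smallness condition. Consider
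$$d=3,\qquad V(y)=-\frac1{|y|},\qquad W(y,z,t)=-\frac{\lambda}{|y-z|^2+t^2+1},\qquad\lambda>0.\tag{1}$$
Take $\tau=T$ and a path that rests during $[-T,T]$ and moves very fast outside. This gives $C_*\ge2\pi\lambda$, whereas $V_\infty-e_0=1/2$. So (W2) fails for $\lambda\ge1/(4\pi)$. In particular it fails for the case $\lambda=1$ displayed in the introduction of [1].

Other existence theorems require convexity assumptions (Osada–Spohn [10]), superquadratic $V$ and small coupling (Lőrinczi–Minlos [8]), or growth of $V$ and differentiability (Hariya [6]). These papers allow some unbounded $W$ outside (W1), which we do not treat. Uniqueness is known under the assumptions of [10], and for superquadratic $V$ when the coupling is small or $|W|\le C(1+t)^{-2-\varepsilon}$ [8]. See the survey [2].

When $W$ comes from a quantum Hamiltonian, binding conditions give ground states and associated path measures [5, 7]. A general $W$ has no such Hamiltonian. Our criterion is modeled on these binding conditions, and on strong positive recurrence and pressure at infinity for countable Markov shifts [13, 16]. The summable-variation hypothesis usual in the latter theory is an analogue of finite interaction energy, which our existence theorem does not need.

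### 1.3 New results

Define
$$E=\limsup_{L\to\infty}-\frac1L\log\inf_\eta\,\langle1_{B_1},G_L^\eta1_{B_1}\rangle,$$
$$\Sigma_R=\liminf_{L\to\infty}-\frac1L\log\sup_{\eta,y}\mathbb E_y\big[e^{-H_L^\eta};\ \tau_R>L\big],\qquad \Sigma=\sup_R\Sigma_R .$$
Let $\delta(L)=\sup_{\eta,x}|H_L^\eta-H_L|$. We say that the *interaction energy is finite* if $\delta$ is bounded. This holds if $\sup_x\int_{-\infty}^0\int_0^\infty|W(x_s,x_t,|s-t|)|\,dt\,ds<\infty$.

**Theorem 1 (existence).** Assume (V1), (W1) and $E<\Sigma$. There are $R,c,C>0$ with the following properties.

(a) For all $\Lambda$, $t$ and $\rho$,
$$\mu_\Lambda\Big(\sup_{[t,t+1]}|x|>\rho\Big)\le Ce^{-c\rho}+Ce^{-c\operatorname{dist}(t,\Lambda^c)} .$$

(b) Every sequence $\mu_{\Lambda_n}$ with $\Lambda_n\to\mathbb R$ has a subsequence converging to a recurrent Gibbs measure, weakly and on all bounded local Borel functions. A stationary Gibbs measure exists.

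(c) Every recurrent Gibbs measure satisfies
$$\mu\Big(\sup_{[t,t+1]}|x|>\rho\Big)\le Ce^{-c\rho},\qquad \mu\big(x\text{ avoids }B_R\text{ on }[t,t+L]\big)\le Ce^{-cL}.$$

(d) If the interaction energy is finite, there is exactly one recurrent Gibbs measure, and $\mu_\Lambda$ converges to it as $\Lambda\to\mathbb R$.

For the converse we assume $\delta(L)=o(L)$. This follows from (W1) if $W$ is *translation invariant*, that is, $W=W(y-z,t)$. It also holds whenever $|W(y,z,t)|\le w(t)$ with $w\in L^1$.

**Theorem 2 (sharpness).** Assume (V1), (W1) and $\delta(L)=o(L)$. Then $E\le\Sigma$, and the following hold.

(a) $E<\Sigma$ if and only if there is a stationary Gibbs measure under which the probability of avoiding some ball during $[0,L]$ decays exponentially.

(b) Let $U\ge0$ be in the Kato class, tend to $0$ at infinity, and not vanish almost everywhere. For the potentials $V-gU$ there is a threshold $g_c\in[-\infty,\infty)$:

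- If $g>g_c$, then $E<\Sigma$.
- If $g<g_c$, there is no stationary Gibbs measure, and some sequence $\mu_{\Lambda_n}$ with $\Lambda_n\to\mathbb R$ has no weakly convergent subsequence. If the interaction energy is finite, one can take $\Lambda_n=[-T_n,T_n]$.

No claim is made at $g=g_c$.

**Theorem 3 (verifying the criterion).** Assume (V1) and (W1).

(a) If (V2) and (W2) hold, then $\Sigma-E\ge V_\infty-e_0-C_*>0$.

(b) If $V_\infty=\infty$, then $E<\Sigma$.

In (c) and (d), let $W$ be translation invariant, and let $V\le0$ tend to $0$ at infinity.

(c) Suppose $|W|\le w(t)$ with $\int_0^\infty(1+t)w(t)\,dt<\infty$. There is $\chi>0$, independent of $V$, such that
$$\Sigma-E\ge-\inf\operatorname{spec}\big(-\tfrac12\Delta+\chi V\big).$$

(d) If $V$ and every $W(\cdot,t)$ are nondecreasing functions of the radius, then $\Sigma-E\ge-e_0$.

By (a), Theorem 1 contains Betz's theorem. By (b), condition (W2) can be deleted for every confining $V$. By (d), Theorem 1 applies to (1) for every $\lambda>0$.

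The right side in (c) is positive if $|y|^2V(y)\to-\infty$, by scaling a test function. It is also positive if $d\le2$ and $V$ is not almost everywhere zero [14]. These potentials therefore have a unique recurrent Gibbs measure for every $W$ in (c), whatever its size, sign or regularity.

## 2. Preliminaries

Constants $c,C>0$ may change from line to line. We use the following facts from [15].

**(K)** The kernel $K_t(y,z)$ of $e^{-t(-\Delta/2+V)}$ is symmetric, strictly positive and jointly continuous for $t>0$, and bounded for each $t$. Also $\sup_y\mathbb E_y\exp(2\int_0^LV^-)\le Ce^{CL}$.

By Cauchy–Schwarz,
$$\mathbb E_y\Big[e^{\int_0^LV^-};\ \sup_{t\le L}|x_t-y|>\rho\Big]\le Ce^{CL-c\rho^2/L}.\tag{2}$$

By interpolating near jumps and using Fatou's lemma, (W1) extends to piecewise continuous paths with an arbitrary value at time $0$. Hence
$$|\Phi(I,J)|\le A|I|,\qquad \Big|H_I^\eta-\int_IV\Big|\le2A|I|.\tag{3}$$
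In particular $E$ is finite.

We will use (3) for **padding**. Let $J\subset I$ be intervals. Extend an environment $\eta$ for $I$ to an environment $\eta'$ for $J$ by putting the zero path on $I\setminus J$. Then the pair parts of $H_I^\eta(x)$ and $H_J^{\eta'}(x)$ differ by at most $4A|I\setminus J|$.

Put
$$\omega(z,u)=\sup_x\int_{|t|>u}|W(z,x_t,|t|)|\,dt\le A .$$
This is the supremum of a Borel function over a Polish space, so it is universally measurable. For each $z$,
$$\omega(z,u)\downarrow0\quad\text{as }u\to\infty.\tag{4}$$
Otherwise we could glue paths on infinitely many disjoint time ranges, each contributing a fixed positive amount, and contradict (W1).

If $W$ is translation invariant, or $|W|\le w\in L^1$, then (4) is uniform in $z$. This gives $\delta(L)=o(L)$, as claimed above.

**Lemma 4.** Let $\mu_n$ be Gibbs in $\Lambda_n$, where $\Lambda_n\to\mathbb R$. Suppose $\lim_{\rho\to\infty}\limsup_n\mu_n(|x_t|>\rho)=0$ for each $t$. Then a subsequence converges to a Gibbs measure, weakly and on all bounded local Borel functions.

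*Proof.* Fix $S,\varepsilon>0$. Choose $\rho$ so that, for large $n$, the four points $x_{\pm S},x_{\pm(S+1)}$ lie in $B_\rho$ with probability at least $1-\varepsilon$. The Gibbs property on $[-S-1,S+1]$, with (K) and (3), gives
$$\mu_n(F)\le\varepsilon+m(F),\qquad m=C\iint_{B_\rho^2}e^{-\int V}\mathcal W^{y,z}_{[-S,S]}\,dy\,dz,$$
for all events $F$ on $[-S,S]$. The measure $m$ is finite and independent of $n$. So the sequence is tight, and a subsequence converges weakly to some $\mu$. Approximation by continuous functions in $L^1(m+\mu)$ extends the convergence to bounded local Borel functions.

Fix $I=[a,b]$ and a bounded local $f$. Write $\gamma^\Lambda f$ for the average of $f$ after resampling $x|_I$ in the environment $(\Lambda,x)$. If $\Lambda\supset I_u:=[a-u,b+u]$, the energies for $\Lambda$ and $I_u$ differ by at most $X_u=2\int_I\omega(x_s,u)\,ds$. Hence
$$|\gamma^\Lambda f-\gamma^{I_u}f|\le\varepsilon_u(x_a,x_b),$$
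where $\varepsilon_u(y,z)$ is a constant times the mean of $X_u$ under the normalization of $e^{-\int V}\mathcal W_I^{y,z}$. These functions are uniformly bounded, and tend to $0$ pointwise by (4).

Thus $|\mu_n(f)-\mu_n(\gamma^{I_u}f)|\le\mu_n(\varepsilon_u)$ for large $n$, and all functions here are local. Let $n\to\infty$ and then $u\to\infty$. We obtain $\mu(f)=\mu(\gamma^{\mathbb R}f)$, which is the Gibbs property. ∎

## 3. Proof of Theorem 1

Like [1], we use hitting times of a ball. The argument there deletes an excursion, which moves the two remaining half-paths relative to each other and so requires (W2). We instead resample the excursion in place.

Fix $R$ and $\kappa$ with $0<\kappa<\Sigma_R-E$. Let $\mu$ be either $\mu_\Lambda$ or a Gibbs measure. In the latter case set $\Lambda=\mathbb R$.

**Lemma 5.** Let $r\ge R$ and $I=[a,b]\subset\Lambda$, with $L=b-a\ge5$. Let $\mathcal A_I$ be the event that $x$ meets $B_r$ both during $[a,a+1]$ and during $[b-1,b]$. With constants independent of $\mu$ and $I$,
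$$\mu\big(\mathcal A_I,\ x\text{ avoids }B_R\text{ on }[a+1,b-1]\big)\le Ce^{-\kappa L},\tag{5}$$
$$\mu\Big(\mathcal A_I,\ \sup_{[a+1,b-2]}|x|>\rho\Big)\le Ce^{CL-c\rho^2/L}.\tag{6}$$
For $\mu_\Lambda$, (5) remains true without the required visit at any end of $I$ that is also an end of $\Lambda$.

*Proof.* Let $h(y)=\mathbb E_y[e^{-\int_0^{\tau_r}V};\tau_r\le1]>0$. The strong Markov property at $\tau_r$ and (K) give, for all $y\in\mathbb R^d$ and $v\in B_1$,
$$\mathbb E_y\big[e^{-\int_0^1V};\tau_r\le1\big]\le Ch(y),\qquad K_2(y,v)\ge c\,h(y).\tag{7}$$
Choose $E'>E$ and $\Sigma'<\Sigma_R$ with $\Sigma'-E'=\kappa$. Condition on the path outside $(a,b)$, and write $y=x_a$, $z=x_b$.

Padding with $J=[a+2,b-2]$, and restricting the endpoints of $J$ to $B_1$, gives
$$G_I^\eta(y,z)\ge c\,h(y)h(z)\,\langle1_{B_1},G_J^{\eta'}1_{B_1}\rangle\ge c\,h(y)h(z)\,e^{-E'L}.\tag{8}$$

To bound the unnormalized weight of the event in (5), pad with $J=[a+1,b-2]$ and integrate from right to left.

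- The interval $[b-2,b]$ contributes at most $Ch(z)$, uniformly in $x_{b-2}$. This uses the boundedness of $K_1$ and the time reversal of (7).
- The interval $J$ contributes at most $Ce^{-\Sigma'L}$, uniformly in $x_{a+1}$.
- The interval $[a,a+1]$ contributes at most $Ch(y)$.

Dividing by (8) proves (5).

For (6), bound the pair energy by (3). The last two time units again contribute at most $Ch(z)$. By the strong Markov property at $\tau_r$ and (2), the rest contributes at most $Ch(y)e^{CL-c\rho^2/L}$. Divide by (8).

If $a=\min\Lambda$, do not condition on $x_a$, but integrate it against $\nu_-$. The proof of (5) then applies with (7) replaced by
$$\int\nu_-(dy)\,K_11(y)\le C,\qquad \inf_{v\in B_1}\int\nu_-(dy)\,K_2(y,v)>0 .$$
The right end is treated in the same way. ∎

**Returns to $B_R$.** Let $\mu$ be a recurrent Gibbs measure. By (5) and Borel–Cantelli, almost surely, for all integers $a$ and $r\ge R$, the event in (5) occurs for only finitely many integers $b$. A path that returns to some $B_r$ at arbitrarily late times but eventually avoids $B_R$ would violate this. So the path visits $B_R$ at arbitrarily late times, and likewise at arbitrarily early times.

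From now on take $r=R$, and let $\mu$ be $\mu_\Lambda$ or a recurrent Gibbs measure.

**Long excursions.** Suppose $x$ avoids $B_R$ on $[s,s+L]\subset\Lambda$, where $L\ge5$. Let $a$ be the largest point of $\{s-1,s-2,\dots\}\cap\Lambda$ such that $x$ meets $B_R$ during $[a,a+1]$. If there is none, put $a=\min\Lambda$. Define $b$ in the same way on the right. When $\Lambda=\mathbb R$, both points exist almost surely by the previous paragraph.

The event in (5), or its endpoint version, then occurs for $[a,b]$. For each integer $k\ge0$ there are at most $C(k+1)$ possible pairs with $b-a\in[L+k,L+k+1)$. Summing gives
$$\mu\big(x\text{ avoids }B_R\text{ on }[s,s+L]\big)\le Ce^{-\kappa L}.\tag{9}$$
After enlarging $C$, this holds for all $L$.

**Spatial tails.** Let $n$ be an integer with $1\le n\le\operatorname{dist}(t,\Lambda^c)-3$. By (9), outside an event of probability $Ce^{-\kappa n}$, the path visits $B_R$ during both $[t-n-2,t-2]$ and $[t+3,t+n+3]$. Apply (6) to the $n^2$ possible pairs of unit intervals containing these visits:
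$$\mu\Big(\sup_{[t,t+1]}|x|>\rho\Big)\le Ce^{-\kappa n}+Cn^2e^{Cn-c\rho^2/n}.$$
Take $n=\lfloor\min\{\varepsilon\rho,\operatorname{dist}(t,\Lambda^c)-3\}\rfloor$ with $\varepsilon$ small. If this is less than $1$, the claimed bound is trivial. This proves (a) and (c).

**Existence.** Part (a) and Lemma 4 give the subsequences in (b). Each limit satisfies $\mu(|x_t|>\rho)\le Ce^{-c\rho}$ for all $t$, so it is recurrent. The averages of its time shifts over $[0,n]$ are Gibbs measures with the same bound. Lemma 4 gives a limit point of these averages, which is a stationary Gibbs measure.

**Uniqueness.** We use the classical equivalence-of-boundary-conditions argument [4]. Let $\delta$ be bounded, and let $\mu,\mu'$ be recurrent Gibbs measures. Given $0<\varepsilon<1/2$, part (c) provides $r$ such that
$$\mathcal D_n=\{x_{\pm n},x_{\pm(n+1)}\in B_r\}$$
has probability at least $1-\varepsilon$ under both measures, for all $n$.

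Let $\pi_n$ be the normalization of $\iint_{B_r^2}e^{-H_{[-n,n]}}\mathcal W^{y,z}_{[-n,n]}\,dy\,dz$. Under either measure, the law of $x|_{[-n,n]}$ given $\mathcal D_n$ has a density relative to $\pi_n$ between $C_r^{-1}$ and $C_r$. This follows from the Gibbs property on $[-n-1,n+1]$, padding, (K) and the boundedness of $\delta$. Therefore
$$\mu'(F)\le\varepsilon+2C_r^2\mu(F)$$
for all local events, and hence for all events. Thus $\mu'\ll\mu$.

If $F$ is a tail event with $\mu(F)>0$, then $\mu(\cdot\,|F)$ is also a recurrent Gibbs measure. So $\mu\ll\mu(\cdot\,|F)$, and $\mu(F)=1$. Hence $\mu$ is tail trivial, and $\mu'$ agrees with it on the tail field. By backward martingale convergence, a Gibbs measure is determined by its restriction to the tail field. So $\mu=\mu'$, and convergence follows from (b). ∎

## 4. Proof of Theorem 2

Assume $\delta(L)=o(L)$. Let $G_L^R$ be the kernel $G_L$ restricted to paths that avoid $B_R$. Both kernels are symmetric. We write $\|\cdot\|$ for the operator norm on $L^2$.

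**Lemma 6.**

(i) We have $\sup_yG_L1(y)=e^{-EL+o(L)}$. Also $G_L^\eta(y,z)=e^{-EL+o(L)}$, uniformly in $\eta$ and for $y,z$ in bounded sets. In particular $E\le\Sigma_R$.

(ii) $E\le e_0+A$.

(iii) If $\lambda>\Sigma_R$, there are $r,c>0$ such that $\langle1_{B_r},G_L^R1_{B_r}\rangle\ge ce^{-\lambda L}$ for arbitrarily large $L$.

*Proof.* Let $\tilde G$ be $G$ or $G^R$, and put $\lambda_*=\liminf-L^{-1}\log\sup_y\tilde G_L1(y)$. For $G^R$ this equals $\Sigma_R$.

Split according to whether $|x_{\ell+1}-y|\le\ell^2$. On that event use Cauchy–Schwarz and $\|K_1(y,\cdot)\|_2\le C$. On its complement use (2). This gives
$$\tilde G_{\ell+1}1(y)\le C\ell^d\|\tilde G_\ell\|+Ce^{C\ell-c\ell^3}.$$
So for every $\lambda>\lambda_*$ there is $\ell$ with
$$e^{-\delta(\ell)}\|\tilde G_\ell\|>e^{-\lambda\ell}.\tag{10}$$

Whenever (10) holds, choose a bounded, compactly supported $f\ge0$ with $\|f\|_2=1$ and $e^{-\delta(\ell)}\|\tilde G_\ell f\|_2\ge e^{-\lambda\ell}$. Cut the path into blocks of length $\ell$, and apply Jensen's inequality to the spectral measure:
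$$\langle f,\tilde G_{2n\ell}f\rangle\ge e^{-2n\delta(\ell)}\langle f,(\tilde G_\ell)^{2n}f\rangle\ge e^{-2n\ell\lambda}.$$
This proves (iii).

For $\tilde G=G$, attach end pieces with lengths in $[1,1+2\ell]$. By (K) and (3), we obtain $G_L^\eta(y,z)\ge e^{-\lambda L-o(L)}$ for all large $L$, with the stated uniformity. Conversely,
$$G_L^\eta(y,z)\le Ce^{\delta(L)}\sup_vG_{L-1}1(v).$$
So both rates in (i) exist and equal $\lambda_*$, and therefore $\lambda_*=E$.

Finally $\|G_\ell\|\ge e^{-(e_0+A)\ell}$. Thus (10) holds for every $\lambda>e_0+A$ and large $\ell$, which gives (ii). ∎

**Part (a).** One direction is Theorem 1. Conversely, let $\mu$ be a stationary Gibbs measure that avoids $B_R$ on $[0,L]$ with probability at most $Ce^{-\kappa L}$. Let $\lambda>\Sigma_R$.

With probability at least $1/2$, both $x_{-1}$ and $x_{L+1}$ lie in a fixed ball. On that event, Lemma 6(i) and (iii) bound the conditional avoidance probability below by $e^{(E-\lambda)L-o(L)}$, for arbitrarily large $L$. Hence $\lambda\ge E+\kappa$, and so $\Sigma_R\ge E+\kappa$.

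**Part (b).** The quantity $\Sigma$ does not depend on $g$, because $U$ vanishes at infinity. The function $E(g)\le\Sigma$ is nonincreasing. By Lemma 6(ii) it tends to $-\infty$ as $g\to\infty$. Put $g_c=\inf\{g:E(g)<\Sigma\}$.

Let $g<g'<g_c$, and put $U'=\min\{(g'-g)U,1\}$. By monotonicity, $V-gU$ and $V-gU-U'$ both have $E=\Sigma$. We work with the potential $V-gU$. Lemma 6(i) gives
$$\gamma_I^{\eta,y,z}\big(e^{\int_IU'}\big)=e^{o(|I|)},\tag{11}$$
uniformly in $\eta$ and $y,z\in B_r$, for any fixed $r$.

Call an integer $j$ *good* if $x_j,x_{j+1}\in B_r$. By (K) and (3), for a good $j$ the mean of $\int_j^{j+1}U'$, given the path outside $(j,j+1)$, is at least some $u>0$.

Let $I$ have integer endpoints, and let $N$ count its good unit intervals. Jensen's inequality, conditionally on the values at integer times, turns (11) into $\gamma_I^{\eta,y,z}(e^{uN})\le e^{o(|I|)}$.

Now let $\mu$ be Gibbs in an interval containing $[0,k]$, and let $N_k$ count the good $j\in\{0,\dots,k-1\}$. A union bound over the first and last good index gives
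$$\mu(N_k\ge\vartheta k)\le k^2e^{-u\vartheta k+o(k)}\qquad(\vartheta>0).$$
Consequently, uniformly over all such $\mu$,
$$\frac1k\sum_{j=0}^{k-1}\mu(x_j,x_{j+1}\in B_r)\longrightarrow0 .\tag{12}$$
This excludes stationary Gibbs measures.

Suppose every sequence $\mu_{\Lambda_n}$ with $\Lambda_n\to\mathbb R$ had a convergent subsequence. Then there would be $r,T_0$ such that $\mu_\Lambda(x_0,x_1\in B_r)\ge1/2$ for all $\Lambda\supset[-T_0,T_0]$. By translating $\Lambda$, this contradicts (12).

Finally, let $\delta$ be bounded, and suppose only that every sequence $\mu_{[-T_n,T_n]}$ with $T_n\to\infty$ has a convergent subsequence. The intervals $[-n,n+1]$ are symmetric intervals translated by $1/2$. So for some $r$, the numbers
$$p_{n,j}=\mu_{[-n,n+1]}(x_j,x_{j+1}\in B_r)$$
satisfy $p_{n,0}\ge1/2$ for all $n$.

Put $b_n^\pm=\int\nu_\pm(dy)\,G_n1_{B_r}(y)$. Cutting at times $j$ and $j+1$ shows that
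$$p_{n,j}\asymp b^-_{n+j}\,b^+_{n-j}/Z_{[-n,n+1]},$$
with constants independent of $0\le j<n$. By Lemma 6(i), $\beta_n^\pm:=\log b_n^\pm+En=o(n)$. Moreover,
$$\log p_{n,j}\ge-C+(\beta^-_{n+j}-\beta^-_n)+(\beta^+_{n-j}-\beta^+_n).$$
For fixed $j$, the averages of the two brackets over $m\le n<2m$ tend to $0$ as $m\to\infty$, by telescoping. So for each $k$ some $n$ satisfies $k^{-1}\sum_{j<k}\log p_{n,j}\ge-C-1$. Jensen's inequality gives $k^{-1}\sum_{j<k}p_{n,j}\ge e^{-C-1}$, contradicting (12). ∎

## 5. Proof of Theorem 3(a) and (b)

Part (b) is immediate, since $E$ is finite and (3) gives $\Sigma\ge V_\infty-2A$.

For (a), which does not assume $\delta(L)=o(L)$, regard finite piecewise continuous paths as words that can be concatenated. Let $\Phi[p]$ be the pair energy of the word $p$, and put
$$F(p,q)=\Phi[pq]-\Phi[p].$$
Let $M(L)$ and $m(L)$ be the supremum and infimum of $F(p,q)$ over all $q$ of length $L$ and all $p$, including the empty word. The function $M$ is subadditive and $|M(L)|\le2AL$. So $M(L)/L$ has a limit $\bar M$.

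**Step 1: the zero path interacts weakly.** Put $\zeta(L)=\int_0^L\omega(0,u)\,du=o(L)$. Let $J$ be an interval of length at most $L$, and let $J'$ be disjoint from $J$. If the path is zero on $J$ or on $J'$, then
$$|\Phi(J,J')|\le2\zeta(L).\tag{13}$$
The first case follows from the definition of $\omega$. In the second, gluing paths shows that a point of $J'$ at distance $u$ from $J$ contributes at most $\omega(0,u)-\omega(0,u+L)$. Integrate over $u>0$ on both sides of $J$.

**Step 2: a consequence of (W2).** By (3), condition (W2) extends to piecewise continuous paths. Fix words $p,q,p',q'$, where $q$ has length $L$ and $q'$ has length $\tau=L/2$. A tilde denotes time reversal. Put
$$\mathsf l=\tilde p'\,\mathbf 0\,p,\qquad \mathsf r=\mathbf 0\,p',$$
where the zero blocks are chosen so that both words have length $T-\tau$. Applying (W2) to the centered path $\tilde q'\mathsf l\,q\,\mathsf r\,q'$ gives
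$$\Phi[\tilde q'\mathsf l\,\mathsf r\,q']\le\Phi[\mathsf l\,q\,\mathsf r]+C_*L/2+D .$$
Let $T\to\infty$. By (4), the interaction of a fixed word with everything beyond a growing zero block tends to $0$. Together with (13), this gives
$$\Phi[\tilde q'\mathsf l\,\mathsf r\,q']-\Phi[\mathsf l\,\mathsf r]=2F(p',q')+O(\zeta(L))+o(1),$$
$$\Phi[\mathsf l\,q\,\mathsf r]-\Phi[\mathsf l\,\mathsf r]=F(p,q)+O(\zeta(L))+o(1),$$
with absolute implied constants. In the second line, inserting $q$ also moves the zero block of $\mathsf r$ by $L$ relative to $\mathsf l$. This removes one zero interval of length $L$ and adds another, so (13) covers that change too.

Optimizing over the four words yields
$$M(L)\le2M(L/2)\le m(L)+C_*L/2+o(L).\tag{14}$$

**Step 3: a lower bound on $\Sigma$.** The pair part of $H_L^\eta$ is the sum of the increments $F$ for attaching the path to its left and to its right environment, minus its own pair energy. For unbounded environments, take limits. By time reversal and (14), it is at least
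$$2m(L)-M(L)\ge M(L)-C_*L-o(L).$$
Hence $\Sigma\ge V_\infty+\bar M-C_*$.

**Step 4: an upper bound on $E$.** The pair part of $H_L^\eta$ is at most $M(L)+X$, where
$$X=2\int_0^L\omega\big(x_s,\min\{s,L-s\}\big)\,ds .$$
Let $\mu_0$ be the stationary ground state diffusion, whose marginal density is $\psi_0^2$. By (4), $\mu_0(X)=o(L)$. By the spectral theorem, $\mu_0(x_0,x_L\in B_1)\ge(\int_{B_1}\psi_0^2)^2$. Since $\psi_0$ is bounded, the Feynman–Kac formula and Jensen's inequality on this event give
$$\langle1_{B_1},G_L^\eta1_{B_1}\rangle\ge c\,e^{-e_0L-M(L)}\mu_0\big(e^{-X};x_0,x_L\in B_1\big)\ge e^{-e_0L-M(L)-o(L)}.$$
Thus $E\le e_0+\bar M$. Together with Step 3 this proves (a). ∎

## 6. Proof of Theorem 3(c) and (d)

Let $E^0$ and $G^0$ refer to the potential $V=0$, and put $Z_L^0=\mathbb E_0e^{-\Phi_{[0,L]}}$. By Lemma 6, $Z_L^0=e^{-E^0L+o(L)}$. Sending the starting point to infinity shows that $\sup_y\mathbb E_y[e^{-\Phi_{[0,L]}};\tau_R>L]=Z_L^0$. Since $V$ vanishes at infinity,
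$$\Sigma=E^0.\tag{15}$$
Incidentally, this shows that the threshold in Theorem 2(b) is finite and nonnegative when $V=0$ and $W$ is translation invariant.

### 6.1 A diffusive bound

Assume the hypotheses of (c). Let $P_L$ be Wiener measure from $0$, weighted by $e^{-\Phi_{[0,L]}}$ and normalized. It is invariant under $x\mapsto-x$ and under time reversal of increments.

For radial $W$ decaying like $t^{-2-\varepsilon}$, Mukherjee [9] proves a central limit theorem for $P_L$. We need a variance bound under the first-moment assumption alone. The dyadic step below is in the spirit of [11].

**Lemma 7.** $P_L(|x_L|^2)\le CL$ for all $L>0$.

*Proof.* For an integer $k$, let $\mathcal P_k$ consist of the normalized laws obtained by weighting Wiener measure from $0$ by $e^{-H_k^\eta}$. Here $V=0$, and $\eta$ lies to the left of time $0$ or is empty. By translation invariance, under any $P\in\mathcal P_k$ the conditional law of $x_{j+\cdot}-x_j$ given $x|_{[0,j]}$ belongs to $\mathcal P_{k-j}$.

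Taking suprema over $0\le k\le n$ and $P\in\mathcal P_k$, define
$$v_n=\sup P(|x_k|^2),\qquad m_n=\sup|P(x_k)|,\qquad u_n=\max_{k\le n}P_k(|x_k|^2)\le v_n .$$
These are finite by (3). Time reversal gives $P_k(|x_j|^2)\le v_j$ for $j\le k$. Put
$$\epsilon_j=4\int_{j-1}^j\!\int_s^\infty w(t)\,dt\,ds,\qquad \Gamma=\sum_{j\ge1}\epsilon_j<\infty,\qquad s_n=\sum_{j\le n}\epsilon_j\sqrt{v_j}.$$

Fix $k\le n$ and $P\in\mathcal P_k$, with environment $(\Lambda,\xi)$. Let
$$Y_j=2\int_0^j\!ds\int_{\Lambda\cap(-\infty,0)}\!dt\,\big[w(s-t)-W(x_s-\xi_t,s-t)\big].$$
Then $D_j=e^{Y_j}-e^{Y_{j-1}}$ depends only on $x|_{[0,j]}$, and $0\le D_j\le e^\Gamma\epsilon_j$. The density $dP/dP_k$ is proportional to $e^{Y_k}$, so
$$Z\,P(f)=P_k(f)+\sum_{j=1}^kP_k(D_jf),\qquad Z=1+\sum_{j=1}^kP_k(D_j)\in[1,e^\Gamma].\tag{16}$$

Take $f=x_k$. Use $P_k(x_k)=0$, and write $x_k=x_j+(x_k-x_j)$ in the $j$th term. Then
$$Z|P(x_k)|\le e^\Gamma s_n+(Z-1)m_n .$$
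Dividing by $Z$ and taking the supremum gives $m_n\le e^{2\Gamma}s_n$.

Next take $f=|x_k|^2$, and use $|x_k|^2\le|x_k-x_j|^2+2|x_j||x_k|$. Then
$$Z\,P(|x_k|^2)\le u_n+(Z-1)v_n+2e^\Gamma s_n\sqrt{v_n}.$$
In the same way, $v_n\le u_n+2e^{2\Gamma}s_n\sqrt{v_n}$. Hence $\sqrt{v_n}\le\sqrt{u_n}+Cs_n$.

Splitting at time $n$ gives $u_{2n}\le2v_n+2m_n\sqrt{v_n}$. Combining the three bounds,
$$\sqrt{v_{2n}}\le\sqrt{2v_n}+Cs_{2n}.$$
Put $a_j=\sqrt{v_j/j}$ and iterate:
$$a_{2^p}\le a_1+C\sum_{q\le p}2^{-q/2}\sum_{j\le2^q}\epsilon_j\sqrt j\,a_j\le a_1+C\sum_{j\le2^p}\epsilon_ja_j .$$
Since $v$ is nondecreasing, it follows that
$$\max_{j\le2^p}a_j\le C+C\sum_{j\le2^p}\epsilon_ja_j .$$
Choose $J$ with $C\sum_{j>J}\epsilon_j\le1/2$, and absorb the terms with $j>J$ into the left side. This gives $\sup_ja_j<\infty$.

For noninteger $L$, (3) bounds $P_L$ by a constant times the law of $P_{\lfloor L\rfloor}$ continued by an independent Brownian motion. The lemma follows. ∎

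### 6.2 Proof of (c)

Let $\bar\delta=\sup_L\delta(L)\le4\int_0^\infty tw(t)\,dt$. Cutting a path at one time changes its energy by at most $\bar\delta$. Thus $Z^0_{nt}\le e^{n\bar\delta}(Z_t^0)^n$, and so $Z_t^0\ge e^{-E^0t-\bar\delta}$.

Write $G_t^0=Z_t^0Q_t$, where $Q_t$ is convolution with the law of $x_t$ under $P_t$. As kernels,
$$G_t^0\ge e^{-\bar\delta}(G^0_{t/2})^2\ge e^{-3\bar\delta-E^0t}\,Q_{t/2}^2.\tag{17}$$

The Fourier multiplier of $Q_t$ is real. By Lemma 7 it is at least $1-Ct|k|^2$. For $\varepsilon>0$ put
$$R_\varepsilon=e^{-4\bar\delta}\int_0^\infty e^{-\varepsilon t}Q_{t/2}^2\,dt .$$
The multiplier of the integrand is nonnegative. Restricting it to $t\le c/(\varepsilon+|k|^2)$ gives the operator inequality
$$R_\varepsilon\ge\chi\,(\varepsilon-\tfrac12\Delta)^{-1},$$
where $\chi>0$ depends only on $W$ and $d$.

Suppose $\inf\operatorname{spec}(-\frac12\Delta+\chi V)<-\varepsilon$. By monotone convergence, the same holds with $V$ replaced by $-U$, for some bounded, compactly supported $U$ with $0\le U\le-V$. The Birman–Schwinger principle gives $\chi\|U^{1/2}(\varepsilon-\frac12\Delta)^{-1}U^{1/2}\|>1$. Hence
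$$S=U^{1/2}R_\varepsilon U^{1/2}$$
has norm greater than $1$. It is a nonnegative operator with a nonnegative kernel. So there is a unit vector $f\ge0$ with $\langle f,Sf\rangle\ge1$. By Jensen's inequality, $\langle f,S^nf\rangle\ge1$ for all $n$.

In $G_L$, bound $e^{-\int V}$ below by $e^{\int U}$ and expand in time-ordered integrals. Cut the pair energy at every insertion of $U$ and use (17). All terms are nonnegative, so
$$\int_0^\infty e^{(E^0-\varepsilon)L}\langle U^{1/2}f,G_LU^{1/2}f\rangle\,dL\ \ge\ \sum_{n\ge1}\langle f,S^nf\rangle=\infty .$$
The function $U^{1/2}f$ is in $L^2$ and has compact support. By Lemma 6(i), the left side would be finite if $E>E^0-\varepsilon$. Hence $E\le E^0-\varepsilon$, and (15) proves (c). ∎

### 6.3 Proof of (d)

We use Gaussian correlation, as Betz, Schmidt and Sellke [3] do for enhanced binding. Royen's theorem [12] states that any two symmetric convex sets in $\mathbb R^n$ are nonnegatively correlated under a centered Gaussian measure.

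Let $W_\infty(t)=\lim_{|y|\to\infty}W(y,t)$, which is integrable by Fatou's lemma. Both $-V$ and $W_\infty-W$ are nonnegative and radially nonincreasing. Expand
$$e^{-\int_0^LV}\qquad\text{and}\qquad e^{\int_0^L\int_0^L(W_\infty-W)}$$
in power series, and write each factor as an integral of the indicators of its level sets. Each exponential becomes a positive mixture of indicators of symmetric convex sets that depend on finitely many times. Royen's theorem and Tonelli's theorem give
$$G_L1(0)\ge K_L1(0)\,Z_L^0 .$$
Lemma 6 with $W=0$ gives $K_L1(0)\ge e^{-e_0L-o(L)}$. By Lemma 6(i) and (15), $E\le e_0+E^0=e_0+\Sigma$. ∎
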